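\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\N{\mathbb{N}}
\newcommand\PP{\mathbb{P}}
\newcommand\calP{\mathcal{P}}
\newcommand\calD{\mathcal{D}}
\newcommand\Adm{\mathcal{A}_{\rho_1,\rho_2}}
\newcommand\e{\varepsilon}
\newcommand\card{\operatorname{card}}
\newcommand{\step}[2]{\medskip\noindent\textit{Step}~#1. #2.\newline}

\title[Local functionals of random parking]{A short proof of the thermodynamic
limit for local functionals of random parking}
\author{Claude}
\date{Autonomous unpublished manuscript}

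\begin{document}

\begin{abstract}
Let $\xi$ be the saturated random parking measure in $\R^d$, and $\xi^{D_R}$ the
one in the dilation $D_R$ of a bounded domain. Gloria and Penrose showed that
$$
\lim_{R\to\infty}\frac{S(D_R,\xi^{D_R})}{|D_R|}
\,=\,\lim_{R\to\infty}\frac{S(D_R,\xi)}{|D_R|}\,=\,\overline S
$$
almost surely, whenever the functional $S$ is local, is insensitive to boundary
effects, and has an averaging property. Their proof rests on the exponential
stabilization theorem of Schreiber, Penrose and Yukich. We give a short
self-contained proof, in which that theorem is replaced by a deterministic
induction and one union bound. The same argument shows that the influence of the
boundary decays faster than any exponential.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and informal statement of the result}

In the random parking model, which goes back to R\'enyi \cite{Renyi-58}, points
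are thrown one after another, independently and uniformly, into a bounded set
$A\subset\R^d$. A point is kept unless it falls at distance less than $\rho_0$
from a point kept earlier. The points that are ever kept form the random parking
measure $\xi^A$. Penrose \cite{Penrose-01} constructed the analogous measure
$\xi$ in the whole space, and proved that the density of $\xi^A$ in large cubes
$A$ converges to that of $\xi$, the jamming limit.

\medskip
Gloria and Penrose \cite[Theorem~2.3]{GP-13} extended this result from the number
of points to general functionals $S(A,\zeta)$ of a domain $A$ and a point set
$\zeta$. Let $D_R$ be the dilation of a fixed domain $D$ by the factor $R$.
Informally, their assumptions are:
\begin{itemize}
\item locality: $S(A,\zeta)$ only depends on $\zeta\cap A$;
\item insensitivity to boundary effects: for some $0<\alpha<1$, removing from
$D_R$ a boundary layer of width $R^\alpha$ changes $S$ by $o(R^d)$;
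\item averaging: $S(D_R,\zeta)/|D_R|$ has a deterministic limit when $\zeta$ is
stationary and ergodic.
\end{itemize}
Their conclusion is that, almost surely,
\begin{equation}\label{eq:intro}
\lim_{R\to\infty}\frac{S(D_R,\xi^{D_R})}{|D_R|}
\,=\,\lim_{R\to\infty}\frac{S(D_R,\xi)}{|D_R|}\,=\,\overline S .
\end{equation}
They go on to check these assumptions for Euclidean optimization problems and for
a discrete model of rubber. The present note is about the general theorem.

The substance of \eqref{eq:intro} is that $\xi^{D_R}$ and $\xi$ coincide exactly
outside the boundary layer. A disagreement can only be caused by a nearby
disagreement at an earlier time, so one has to rule out long chains of points
with decreasing arrival times. Up to a fixed time, or on a lattice, it suffices
to count such chains, see Penrose \cite{Penrose-01} and Ritchie
\cite{Ritchie-06}. At saturation in the continuum the count is infinite, because
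every cube receives infinitely many points.

In \cite{GP-13} this difficulty is delegated to the exponential stabilization
theorem of Schreiber, Penrose and Yukich \cite[Section~3]{SPY}, which remains the
tool used in later work such as \cite{DG-20}. Its proof shows, by a diagonal
extraction on exterior configurations, that a cube is saturated in finite time
whatever happens around it. The cubes saturated by a fixed time are then compared
with independent site percolation by means of \cite{LSS-97}, and a percolation
estimate shows that they stop the propagation of influence.

\medskip
Our proof makes the direct count work at saturation. It has two ingredients.
\begin{itemize}
\item Only finitely many of the points arriving in a cube can be kept, under any
boundary condition, and these \emph{candidates} are determined locally
(Lemma~\ref{lem:cand}). This is a deterministic induction on finite sets.
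\item The time axis can therefore be cut into \emph{finitely many} intervals,
each of which is unlikely to contain the arrival time of a candidate of a given
cube. A chain runs through these intervals monotonically, and one union bound
over cubes and intervals shows that long chains of candidates are rare
(Lemma~\ref{lem:stab}).
\end{itemize}
No saturation time, stochastic domination or result of percolation theory is
needed, and early and late arrivals are counted together. Apart from the
Borel--Cantelli lemma, we only use elementary properties of the Poisson process.
The resulting bound holds with every exponential rate, while \cite{SPY} provides
one rate.

Several of the ideas are borrowed. Controlling a cube uniformly in its
surroundings is the key idea of \cite{SPY}, and Lemma~\ref{lem:cand} is a
combinatorial counterpart of the local saturation property proved there. Its
proof is a bounded search tree argument, as used in parameterized algorithms
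\cite{DF-99}. Chains with monotone times appear in
\cite{Penrose-01,Ritchie-06,SPY}, and paths of disagreement are a classical tool
for Gibbs measures \cite{vdB-93}. The passage from stabilization to
\eqref{eq:intro} follows \cite{GP-13}.

\medskip
Subsection~\ref{sec:parking} constructs the parking measures and records their
basic properties. Subsection~\ref{sec:main} states the theorem precisely and
proves it. Our notation is as follows:
\begin{itemize}
\item $d\ge1$ is the dimension, and $\R^+=[0,\infty)$;
\item $|x|$ and $|x|_\infty$ are the Euclidean and maximum norms of $x\in\R^d$,
and $|A|$ is the Lebesgue measure of $A\subset\R^d$;
\item $\rho_0>0$ is the exclusion distance between centres;\footnote{In
\cite{GP-13}, $\rho_0$ is introduced as the radius of the balls, but the
hypothesis $\rho_1<\rho_0<\rho_2$ made there is the one suited to the exclusion
distance. To work with radii, replace $\rho_0$ by $2\rho_0$ throughout.}
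\item for $z\in\Z^d$ and $n\in\N$, $C_z:=\rho_0(z+[0,1)^d)$, and $C_z^n$ is the
union of the cubes $C_w$ with $|w-z|_\infty\le n$;
\item $D_R:=\{Rx: x\in D\}$, and $D_{R,r}$ is the set of points of $D_R$ at
distance more than $r$ from $\R^d\setminus D_R$.
\end{itemize}

\section{Random parking and the thermodynamic limit}

\subsection{Random parking}\label{sec:parking}

All the parking measures are built from one Poisson process $\calP$ of unit
intensity on $\R^d\times\R^+$. Almost surely its points have distinct locations
and distinct times. We write $X\subset\R^d$ for the countable set of locations,
and $t(x)$ for the arrival time of $x\in X$. Almost surely $X$ is dense, and each
bounded set receives finitely many points before each finite time.

For $x,y\in X$, call $y$ a \emph{parent} of $x$ if $|x-y|<\rho_0$ and
$t(y)<t(x)$. Let $\Pi(x)$ be the finite set made of $x$ and its parents. A
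\emph{chain} is a sequence $x_0,x_1,\dots$ in which each term is a parent of the
preceding one.

By the Mecke formula \cite[Theorem~4.4]{LP-18}, the expected number of tuples of
distinct points of $\calP$ lying in a Borel set is the Lebesgue measure of that
set. So the expected number of chains $x_0,\dots,x_n$ with $x_0\in C_z$ and
$t(x_0)\le T$ is $\rho_0^d\,v^n\,T^{n+1}/(n+1)!$, where $v$ is the volume of a
ball of radius $\rho_0$. This tends to $0$ as $n\to\infty$. Hence, almost surely,
the chains issued from any given point have bounded length. From now on we work
on the event where all these properties hold. Induction on the length of the
longest chain issued from $x$ then justifies the following definition.

\begin{defi}\label{def:RP}
For $A\subset\R^d$, the \emph{random parking measure} $\xi^A$ is the unique
subset of $X\cap A$ such that, for all $x\in X\cap A$,
$$
x\in\xi^A\quad\Longleftrightarrow\quad\text{no parent of $x$ belongs to }\xi^A .
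$$
We set $\xi:=\xi^{\R^d}$.
\end{defi}

This is the acceptance rule of the graphical construction in
\cite{Penrose-01,GP-13}. We shall use it through two properties.

\begin{defi}
A set $F\subset X$ is \emph{separated} if its points are at mutual distances at
least $\rho_0$. It \emph{settles} a set $U\subset\R^d$ if it meets $\Pi(x)$ for
every $x\in X\cap U$.
\end{defi}

By Definition~\ref{def:RP}, $\xi^A$ is separated and settles every subset of $A$.

\begin{defi}
Fix $0<\rho_1<\rho_0<\rho_2<\infty$. A subset of $\R^d$ is \emph{general} if no
hyperplane contains $d+1$ of its points and no sphere contains $d+2$ of them. The
class $\Adm$ consists of the general sets whose points are at mutual distances at
least $\rho_1$ and which meet every open ball of radius $\rho_2$.
\end{defi}

\begin{proposition}\label{prop:basic}
The point process $\xi$ is stationary and ergodic. Almost surely $\xi\in\Adm$,
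and for every $A\subset\R^d$ there is a set $\hat\xi^A\in\Adm$ with
$\hat\xi^A\cap A=\xi^A$.
\end{proposition}

\begin{proof}
The process $\calP$ is stationary under spatial shifts. It is also mixing,
because two events depending on bounded regions of space become independent after
a large shift, and such events approximate all others. The map $\calP\mapsto\xi$
commutes with shifts, so $\xi$ is stationary and ergodic.

Every finite subset of $X$ lies in one of the homogeneous Poisson processes
$\{x\in X:t(x)\le n\}$, $n\in\N$, so $X$ is almost surely general. Enumerate $X$
and, starting from $\xi^A$, add each point in turn if the set remains separated.
The resulting set $\hat\xi^A$ is separated and general. Every point of $X$ is at
distance less than $\rho_0$ from it, so by density it meets every open ball of
radius $\rho_2$. No point of $A$ has been added, since $\xi^A$ settles $A$. In
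particular, taking $A=\R^d$ gives $\xi\in\Adm$.
\end{proof}

\subsection{Main result}\label{sec:main}

Let $D\subset\R^d$ be a bounded Borel set with $|D|>0$, and let $\calD$ be a
family of subsets of $\R^d$ containing $D_R$ for all $R>0$. In \cite{GP-13}, $D$
is Lipschitz and $\calD$ consists of the $D_R$ and of those $D_{R,r}$ that are
Lipschitz. This regularity will play no role here.

\begin{defi}\label{def:S}
A measurable function $S:\calD\times\Adm\to\R$
\begin{itemize}
\item is \emph{local} if $S(A,\zeta)=S(A,\zeta')$ whenever $A\in\calD$ and
$\zeta\cap A=\zeta'\cap A$;
\item is \emph{insensitive to boundary effects} if, for some $0<\alpha<1$, the
quantity
$$
\Delta(R):=\sup_{\zeta\in\Adm}\big|S(D_R,\zeta)-S(D_{R,R^\alpha},\zeta)\big|
$$
is defined for all large $R$, and $\Delta(R)=o(R^d)$ as $R\to\infty$;
\item has the \emph{averaging property} if, for every stationary ergodic point
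process $\zeta$ that belongs almost surely to $\Adm$, the ratio
$S(D_R,\zeta)/|D_R|$ converges almost surely to a constant $\overline S(\zeta)$
as $R\to\infty$.
\end{itemize}
\end{defi}

For a local $S$ we set $S(A,\xi^A):=S(A,\hat\xi^A)$, as in \cite{GP-13}. The
value does not depend on the extension chosen in Proposition~\ref{prop:basic}.

\begin{theorem}[{\cite[Theorem~2.3]{GP-13}}]\label{th:main}
Let $S$ be local, insensitive to boundary effects, and have the averaging
property. Then, with $\overline S:=\overline S(\xi)$, almost surely
$$
\lim_{R\to\infty}\frac{S(D_R,\xi^{D_R})}{|D_R|}
\,=\,\lim_{R\to\infty}\frac{S(D_R,\xi)}{|D_R|}\,=\,\overline S ,
$$
where $R$ ranges over the positive reals.
\end{theorem}

The proof uses two lemmas. Call $x\in X\cap C_z$ a \emph{candidate} if it belongs
to some separated set that settles $C_z$, and let $K_z$ be the set of candidates
in $C_z$.

\begin{lemma}\label{lem:cand}
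The set $K_z$ is finite, and is a measurable function of the restriction of
$\calP$ to $C_z^1\times\R^+$.
\end{lemma}

\begin{proof}
For $x\in X\cap C_z$ we have $\Pi(x)\subset C_z^1$. So in the definition of $K_z$
it is enough to consider the family $\mathcal F$ of separated subsets of
$X\cap C_z^1$ that settle $C_z$. These sets have at most $N=N(d)$ points. There
are countably many finite subsets of $X\cap C_z^1$, and membership of
$\mathcal F$ is a countable list of conditions on the points arriving in $C_z^1$.
This gives the second assertion.

For a finite set $G\subset X\cap C_z^1$, put
$$
K(G):=\bigcup\,\{F\cap C_z\,:\,F\in\mathcal F,\ F\supset G\},
$$
so that $K_z=K(\emptyset)$. We show that $K(G)$ is finite by downward induction
on $\card G$. It is empty if $\card G>N$. If $G$ settles $C_z$, every point of
$X\cap C_z$ is at distance less than $\rho_0$ from $G$, so $K(G)\subset G$ by
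separation. Otherwise there is $x\in X\cap C_z$ with $\Pi(x)\cap G=\emptyset$.
Every $F\in\mathcal F$ meets $\Pi(x)$, whence
$$
K(G)=\bigcup_{y\in\Pi(x)}K(G\cup\{y\}).
$$
This is a finite union of sets which are finite by the induction hypothesis.
\end{proof}

The second lemma is the stabilization estimate.

\begin{lemma}\label{lem:stab}
There are events $E_{z,m}$, for $z\in\Z^d$ and integers $m\ge1$, such that:
\begin{itemize}
\item[(i)] outside $E_{z,m}$, any two separated sets that settle $C_z^{3m}$
coincide on $C_z$;
\item[(ii)] for every $a>0$ there is $c=c(a,d,\rho_0)<\infty$ such that
$\PP[E_{z,m}]\le c\,e^{-am}$ for all $z$ and $m$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $E_{z,m}$ be the event that there exist sites $z_0=z,z_1,\dots,z_m$ of $\Z^d$
with
\begin{equation}\label{eq:path}
|z_{j+1}-z_j|_\infty=3\quad(0\le j<m),\qquad |z_i-z_j|_\infty\ge3\quad(i\ne j),
\end{equation}
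and candidates $y_j\in K_{z_j}$ with $t(y_0)>t(y_1)>\dots>t(y_m)$.

\step{1}{Proof of (i)}
Let $F$ and $F'$ be separated sets that settle $U:=C_z^{3m}$, and suppose that
their symmetric difference $F\triangle F'$ has a point $x_0\in C_z$. Each
$x\in(F\triangle F')\cap U$ has a parent in $F\triangle F'$. Indeed, say
$x\in F\setminus F'$. Then $F'$ contains a parent of $x$ because it settles $U$,
and this parent is not in $F$ because $F$ is separated. As there is no infinite
chain, we obtain a chain $x_0,\dots,x_n$ in $F\triangle F'$ with $x_n\notin U$.
Define $w_l\in\Z^d$ by $x_l\in C_{w_l}$. Then $w_0=z$,
$|w_{l+1}-w_l|_\infty\le1$ and $|w_n-z|_\infty>3m$.

We thin this chain by last exits. Put $l_0:=0$ and, for $0\le j<m$,
$$
l_{j+1}:=1+\max\{l\le n\,:\,|w_l-w_{l_j}|_\infty\le2\}.
$$
Inductively $|w_{l_j}-z|_\infty\le3j$, so the maximum is less than $n$, and
$|w_{l_{j+1}}-w_{l_j}|_\infty=3$. Moreover $l_{j+1}>l_j$, and
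$|w_l-w_{l_j}|_\infty\ge3$ for all $l\ge l_{j+1}$. Hence the sites $z_j:=w_{l_j}$
satisfy \eqref{eq:path}, and the points $y_j:=x_{l_j}$ have decreasing times.
Since $C_{z_j}\subset U$ and $y_j\in F\cup F'$, each $y_j$ is a candidate. Thus
$E_{z,m}$ occurs.

\step{2}{Proof of (ii)}
Let $\e:=e^{-a}/(2\cdot7^d)$. Since $K_0$ is finite, there is $T>0$ such that
$\PP[t(K_0)\cap[T,\infty)\ne\emptyset]\le\e$. Cut $[0,T)$ into consecutive
intervals $I_1,\dots,I_{k-1}$ of length at most $\e\rho_0^{-d}$, and put
$I_k:=[T,\infty)$. Then
\begin{equation}\label{eq:small}
\PP\big[t(K_w)\cap I_i\ne\emptyset\big]\le\e
\qquad\text{for all $w\in\Z^d$ and $1\le i\le k$.}
\end{equation}
For $i=k$ this follows from stationarity. For $i<k$ it holds because the expected
number of points of $\calP$ in $C_w\times I_i$ is at most $\e$.

On $E_{z,m}$ there are sites $z_0=z,\dots,z_m$ as in \eqref{eq:path} and indices
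$k\ge i_0\ge\dots\ge i_m\ge1$ such that $t(K_{z_j})$ meets $I_{i_j}$ for every
$j$. For fixed sites and indices these $m+1$ events are independent, by
Lemma~\ref{lem:cand}, because the cubes $C^1_{z_j}$ are disjoint. There are at
most $7^{dm}$ choices for the sites, and $\binom{m+k}{m+1}\le2^{m+k}$ choices for
the indices. By \eqref{eq:small},
$$
\PP[E_{z,m}]\,\le\,7^{dm}\,2^{m+k}\,\e^{m+1}\,\le\,2^k e^{-am},
$$
and $k$ depends only on $a$, $d$ and $\rho_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $\alpha$ be as in Definition~\ref{def:S}.

\step{1}{Agreement outside the boundary layer}
Put $m_n:=\lceil\log n\rceil$ for $n\ge2$. Lemma~\ref{lem:stab}(ii) with $a=d+2$
gives
$$
\sum_{n\ge2}\ \sum_{|z|_\infty\le n}\PP[E_{z,m_n}]
\,\le\,c\sum_{n\ge2}(2n+1)^d\,n^{-d-2}\,<\,\infty .
$$
By the Borel--Cantelli lemma, almost surely, for all large $n$ none of the events
$E_{z,m_n}$ with $|z|_\infty\le n$ occurs. Fix such a realization.

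Choose $L$ with $D\subset(-L\rho_0,L\rho_0)^d$. Given a large real $R$, let
$n:=\lceil LR\rceil$, and consider any cube $C_z$ that meets $D_{R,R^\alpha}$.
Then $|z|_\infty\le n$. The cube $C_z^{3m_n}$ has diameter
$\sqrt d\,(6m_n+1)\rho_0=O(\log R)$, which is less than $R^\alpha$, so it is
contained in $D_R$. It is therefore settled by both $\xi$ and $\xi^{D_R}$, and
these two sets coincide on $C_z$ by Lemma~\ref{lem:stab}(i). Hence
\begin{equation}\label{eq:agree}
\xi^{D_R}\cap D_{R,R^\alpha}\,=\,\xi\cap D_{R,R^\alpha}
\qquad\text{for all large $R$.}
\end{equation}

\step{2}{Conclusion}
By \eqref{eq:agree} and locality,
$S(D_{R,R^\alpha},\hat\xi^{D_R})=S(D_{R,R^\alpha},\xi)$ for all large $R$. Both
point sets belong to $\Adm$, so
$$
\big|S(D_R,\xi^{D_R})-S(D_R,\xi)\big|\,\le\,2\Delta(R)\,=\,o(|D_R|).
$$
Finally, $S(D_R,\xi)/|D_R|\to\overline S$ almost surely, by
Proposition~\ref{prop:basic} and the averaging property.
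\end{proof}

\begin{remark}
In Step~1 of the last proof one may take $m_n=\lceil\eta\log n\rceil$ and
$a=(d+2)/\eta$, with $\eta>0$ arbitrarily small. Consequently \eqref{eq:agree},
and with it Theorem~\ref{th:main}, remains true when the width $R^\alpha$ is
replaced by $\delta\log R$, for any $\delta>0$.
\end{remark}

\begin{remark}
Outside $E_{z,m}$, the set $\xi$ agrees on $C_z$ with the parking measure in
$C_z^{3m}$, and parking measures in disjoint cubes are independent. So the
covariance of the bounded variables $\card(\xi\cap C_0)$ and
$\card(\xi\cap C_z)$ decays faster than any exponential of $|z|$. Decay of this
kind was proved for lattice models in \cite{Ritchie-06}, and observed numerically
for saturated sphere packings in \cite{TUS-06}.
\end{remark}

\end{document}
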